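# A short proof of the Ferrer–Martín–Meeks theorem on complete proper minimal surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferrer, Martín and Meeks proved that every open surface admits a complete proper minimal immersion into any domain of $\mathbb R^3$ that is convex, or smooth and bounded. In the second case, distinct ends can be given disjoint limit sets. We prove the full theorem from classical one-variable function theory. One explicit deformation gives both completeness and properness, and nonorientable surfaces need no separate treatment.

## 1. Introduction

An *open surface* $M$ is a connected noncompact surface without boundary, orientable or not. A *piece* of $M$ is a compact connected subsurface with smooth boundary. An exhaustion of $M$ by pieces $M_n\subset\operatorname{int}M_{n+1}$ is *simple* if:

- $M_1$ is a disc;
- each component of $M_{n+1}\setminus\operatorname{int}M_n$ has exactly one boundary curve on $M_n$;
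- these components are annuli, except for at most one, which is a pair of pants, an annulus with a handle, or an annulus with a cross-cap.

Simple exhaustions always exist (Section 4). The *limit set* of an end under $f:M\to\mathbb R^3$ is the set of limits of $f$ along sequences tending to that end.

**Theorem.** *Let $M$ be an open surface, and let $D\subset\mathbb R^3$ be a domain that is* (a) *convex, possibly $\mathbb R^3$, or* (b) *bounded with smooth boundary. Then there is a complete proper minimal immersion $f:M\to D$. It can be chosen with the following further properties.*

1. *For a prescribed simple exhaustion of $M$, we have $f^{-1}(\overline D_n)=M_n$ for all $n$, where $D_1\Subset D_2\Subset\cdots$ is an exhaustion of $D$ by smooth domains. In case* (a)*, any exhaustion $(D_n)$ by smooth bounded convex domains can be prescribed.*
2. *In case* (b)*, the limit sets of distinct ends are disjoint compact connected subsets of $\partial D$. They lie in any prescribed nonempty open set $U\subset\partial D$ on which both principal curvatures, for the inner normal, are positive.*

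This contains Theorems 1 and 4 of Ferrer, Martín and Meeks [FMM], including their nonorientable extension.

### Previous proofs

Nadirashvili [N] constructed the first complete bounded minimal disc. Martín and Morales [MM] obtained proper ones in the domains above, and Alarcón, Ferrer and Martín [AFM] treated finite topology. These constructions use Runge approximation on labyrinths. The proof in [FMM] combines the density theorem of [AFM], a nonorientable version of it, and White's bridge principle. Alarcón and López [AL1, AL2] developed constructions based on Mergelyan theorems for null curves and minimal surfaces.

The most streamlined existing method that I know is the Riemann–Hilbert method of Alarcón, Drinovec Drnovšek, Forstnerič and López [AF1, ADFL1, ADFL2, AFL2], which is also the method of the recent paper [AF2]. It deforms the surface along short boundary arcs. It relies on gluing holomorphic sprays, a Mergelyan theorem for minimal immersions, and the Forstnerič–Wold theorem on exposing boundary points. Its nonorientable version is the memoir [AFL1]. The method also controls the flux and, for finite topology, the conformal type; we do not pursue these. Its statements for arbitrary topology [ADFL1, Theorem 1.4 and Corollary 1.5] do not address disjointness of limit sets.

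### What is new

The contribution is the proof, which rests on three simplifications.

- We apply the high-frequency spinor perturbation of [AF1, Lemma 3.1] and [ADFL1, Lemma 3.1] along the *whole* boundary at once. The gain in intrinsic radius can then be read off from the formula (Lemma 2). No labyrinths, exposed points or gluing of sprays are needed.
- We describe minimal immersions by a linear condition relative to an *arbitrary* smooth immersion. This description ignores orientation. With one short period lemma, it replaces the bridge principle and the approximation theorems for minimal surfaces.
- Each stage reaches the next boundary in a single push. A new end is separated from the others by inserting a small catenoid.

Other ideas are borrowed. The quaternionic formalism is from [KPP]; see also [KS]. Approximating spinors and then correcting periods follows [L], and adding topology along arcs follows [AL1]. The use of Pythagoras' theorem is Nadirashvili's, and Lemma 3 is a version of [ADFL1, Lemma 4.1]. Pushing along tangent planes goes back to [MM], and completeness through high frequencies to Jones [J].

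Besides isothermal coordinates, uniformization of annuli and elementary surface topology, we use three classical theorems about an open Riemann surface $\Sigma$.

- Every holomorphic line bundle on $\Sigma$ is trivial [F, Theorem 30.3].
- $H^1(\Sigma,\mathcal O)=0$ [F, Theorem 26.1].
- (Mergelyan–Bishop [B].) Let $K\subset\Sigma$ be compact, with no component of $\Sigma\setminus K$ relatively compact. Then every continuous function on $K$ that is holomorphic in $\operatorname{int}K$ is a uniform limit of functions holomorphic on $\Sigma$.

### Conventions

Fix $p_0\in\operatorname{int}M_1$, and fix a metric on $M$ to define $C^1$ norms. Every piece $R$ that we immerse contains $p_0$ in its interior. A minimal immersion $X$ of a compact subsurface is understood to be defined on a neighbourhood of it in $M$. We write $\operatorname{rad}X$ for the distance from $p_0$ to $\partial R$ in the induced metric. Two immersions are *conformal* to each other if they induce the same conformal structure.

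A *collar* of $R$ is a compact product neighbourhood of $\partial R$ in $R\setminus\{p_0\}$. The closure of its complement in $R$ is a *trimming* of $R$. A diffeomorphism of $M$ supported near the collar carries $R$ onto the trimming.

## 2. A linear description of minimal immersions

Write the quaternions as $\mathbb H=\mathbb C\oplus\mathbb Cj$, so that $wj=j\bar w$ for $w\in\mathbb C$. Identify $\mathbb R^3$ with the span of $i,j,k$. For $a\ne0$, the map $\xi\mapsto\bar a\xi a$ of $\mathbb R^3$ is a rotation followed by dilation by $|a|^2$. Every such similarity comes from exactly two quaternions $\pm a$.

Call $\varphi=u+vj$ holomorphic if $u$ and $v$ are. Multiplying out gives

$$\bar\varphi\,j\,dz\,\varphi=\operatorname{Re}\big[\big(-2iuv,\ u^2+v^2,\ i(u^2-v^2)\big)\,dz\big].\tag{1}$$

For holomorphic $\varphi$ this is the Weierstrass representation. The form is closed, and its primitives are harmonic and conformal, with line element $|\varphi|^2|dz|$.

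Now let $F:S\to\mathbb R^3$ be any smooth immersion of an open surface. In an isothermal coordinate $z=x+iy$ on a disc, exactly one of the above similarities takes $(j,ji)$ to $(F_x,F_y)$. Hence

$$dF=\bar\psi\,j\,dz\,\psi$$

for a smooth nowhere vanishing $\psi$, unique up to sign. Passing to an equally oriented coordinate $z'$ replaces $\psi$ by $\pm(dz/dz')^{1/2}\psi$. Passing to $\bar z$ replaces it by $\pm j\psi$. Since $j(u+vj)=-\bar v+\bar uj$, the following definition does not depend on the coordinate or its orientation.

**Definition.** An $\mathbb H$-valued function $\lambda$ on an open subset of $S$ is *regular* if $\psi\lambda$ is holomorphic in isothermal coordinates.

Regular functions form a real vector space. By (1), for regular $\lambda$ the form

$$\omega_\lambda=\bar\lambda\,dF\,\lambda$$

is closed. Where $\lambda\neq0$, its primitives are minimal immersions conformal to $F$.

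Where $F$ itself is minimal, the constant $1$ is regular. Indeed, if $\psi=u+vj$, then (1) shows that $u^2,uv,v^2$ are holomorphic. Since $u,v$ are continuous and have no common zero, they are holomorphic too.

Regular functions can be identified with ordinary holomorphic functions on the orientation double cover $\widetilde S$, which consists of one or two open Riemann surfaces. Choose a $\psi$ for each chart. The ratios $\psi'\psi^{-1}=\pm(dz/dz')^{1/2}$ for equally oriented charts form a cocycle, so they define a holomorphic line bundle on $\widetilde S$. The first components $u$ of $\psi\lambda=u+vj$ form a section of this bundle. Its values at the two points over a point of $S$ are $u$ and $\mp\bar v$.

Thus $\mathbb H$-valued functions correspond to sections by a pointwise real-linear bijection, and regular functions correspond to holomorphic sections. The bundle is trivial, so the classical theorems give two facts.

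**Fact 1.** *Let $K\subset S$ be compact, with no component of $S\setminus K$ relatively compact in $S$. Every continuous $\lambda:K\to\mathbb H$ that is regular in $\operatorname{int}K$ is a uniform limit of functions regular on $S$.*

**Fact 2.** *Let $S=S_1\cup S_2$ be an open cover, and let regular functions $\mu_N$ on $S_1\cap S_2$ tend to $0$ locally uniformly. Then $\mu_N=\alpha_N-\beta_N$, where $\alpha_N$ and $\beta_N$ are regular on $S_1$ and $S_2$ respectively and tend to $0$ locally uniformly.*

Fact 1 is the Mergelyan–Bishop theorem. For Fact 2, the vanishing of $H^1$ says that $(\alpha,\beta)\mapsto\alpha-\beta$ is onto. By the open mapping theorem for Fréchet spaces, null sequences lift to null sequences.

A *spine* of $S$ is a finite piecewise smooth graph of which $S$ is an open regular neighbourhood. A spine carries the homology of $S$, and Fact 1 applies to it.

**Lemma 1 (periods).** *Let $\Gamma$ be a spine of $S$. Let $\lambda_N$ be regular on $S$, with $\lambda_N\to1$ uniformly on $\Gamma$. Then there are regular functions $\kappa_N$, tending to $0$ locally uniformly on $S$, such that $\omega_{\lambda_N+\kappa_N}$ is exact for large $N$.*

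*Proof.* For $\lambda\in C(\Gamma,\mathbb H)$, let $P(\lambda)$ be the list of integrals of $\omega_\lambda$ over the edges of $\Gamma$. This is a continuous quadratic map. On an edge $\gamma$, put $\theta=(F\circ\gamma)'\ne0$. The corresponding component of the derivative is

$$dP_1(\mu)=\int(\bar\mu\theta+\theta\mu)\,dt=2\int\operatorname{Im}(\theta\mu)\,dt .$$

Take $\mu=\frac12\chi\,\theta^{-1}\xi$, where $\chi$ is a bump function of integral $1$ inside the edge. This gives any prescribed $\xi\in\mathbb R^3$ on that edge and $0$ on the others. So $dP_1$ is onto.

By Fact 1, functions regular on $S$ are dense in $C(\Gamma,\mathbb H)$. Hence $dP_1$ is an isomorphism on some finite-dimensional space $\mathcal E$ of them. The implicit function theorem gives $\kappa_N\to0$ in $\mathcal E$ with $P(\lambda_N+\kappa_N)=P(1)$. The closed form $\omega_{\lambda_N+\kappa_N}$ then has the periods of $dF$, which vanish. ∎

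## 3. One deformation for completeness and properness

A minimal immersion $X$ of a piece $R$ has *round boundary* if each boundary curve has a neighbourhood with an isothermal coordinate

$$\zeta=x+iy,\qquad |x|<\tau,\quad y\in\mathbb R/2\pi\mathbb Z,$$

in which $R=\{x\le0\}$. This can always be achieved by moving $\partial R$ slightly: uniformize a thin annulus around each boundary curve and replace the curve by a round circle.

Given a collar $W$ and a continuous $V:W\to\mathbb R^3\setminus\{0\}$, let $\Delta(p)$ be the closed flat disc with centre $X(p)$ and radius $|V(p)|$, perpendicular to $V(p)$.

**Lemma 2 (main lemma).** *Let $X$ have round boundary, let $W,V$ be as above, and let $\varepsilon>0$. There is a minimal immersion $Y$ of $R$, conformal to $X$, such that:*

1. *$Y$ is $\varepsilon$-close to $X$ in $C^1(R\setminus W)$;*
2. *$Y(p)$ is within $\varepsilon$ of $\Delta(p)$ for $p\in W$, and within $\varepsilon$ of the rim of $\Delta(p)$ for $p\in\partial R$;*
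3. *$\operatorname{rad}Y>\operatorname{rad}X+\min_{\partial R}|V|-\varepsilon$.*

*Proof.* We use Section 2 with $F=X$ and treat all boundary curves simultaneously. Near each of them $dX=\bar\psi\,j\,d\zeta\,\psi$, where $\psi$ is holomorphic and $\psi(\zeta+2\pi i)=\pm\psi(\zeta)$.

*Step 1: the amplitude.* The Hopf map $a\mapsto\bar aia$, from $\mathbb H\setminus\{0\}$ to $\mathbb R^3\setminus\{0\}$, is a fibre bundle with connected fibres. So $V=\bar aia$ on $\partial R$ for some continuous $a$. Replace $a$ by a nearby trigonometric polynomial $\sum e^{m\zeta}a_m$.

The set $\{w\psi(iy)-a(iy):w\in\mathbb C,\ y\in\mathbb R\}$ has measure zero in $\mathbb H$. After adding a small generic constant to $a$, therefore, $\psi$ and $a$ are linearly independent over $\mathbb C$ along $\partial R$. Decrease $\tau$ so that $\{-\tau\le x\le0\}\subset W$ and, for some $c>0$,

$$|\psi+wa|\ge c\qquad\text{for all }w\in\mathbb C,\ |x|\le\tau.\tag{2}$$

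Put $T=\{-\tau/2\le x\le0\}$. These choices can be made with $\bar aia$ as close to $V$ on $T$ as we wish.

*Step 2: the perturbation.* Let $S_2$ be the union of the annuli $\{|x|<\tau\}$. Put $S=R\cup S_2$ and $S_1=S\setminus\{x\ge-\tau/2\}$. For a large integer $N$, define on $S_2$

$$\mu_N=\sqrt{2N}\,\psi^{-1}e^{N\zeta}a .$$

On annuli where $\psi$ changes sign, read $N+\frac12$ for $N$ throughout. Then $\mu_N$ is single-valued and regular, and it tends to $0$ locally uniformly on $\{x<0\}$.

Write $\mu_N=\alpha_N-\beta_N$ by Fact 2. The formulas $1+\alpha_N$ on $S_1$ and $1+\mu_N+\beta_N$ on $S_2$ define a regular function on $S$, which tends to $1$ locally uniformly in $\operatorname{int}R$. Correct it by Lemma 1, using a spine in $\operatorname{int}R$, and call the result $\lambda_N$. Then $\omega_{\lambda_N}$ is exact, $\lambda_N\to1$ locally uniformly in $\operatorname{int}R$, and

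$$\varphi_N:=\psi\lambda_N=\psi+\sqrt{2N}\,e^{N\zeta}a+o(1)\qquad\text{uniformly on }T.\tag{3}$$

By (2), $\lambda_N$ has no zero on $R$ for large $N$. So the primitive $Y_N$ of $\omega_{\lambda_N}$ with $Y_N(p_0)=X(p_0)$ is a minimal immersion of $R$, conformal to $X$. It tends to $X$ in $C^1$ on compact subsets of $\operatorname{int}R$. This proves assertion 1, and assertion 2 outside $T$.

*Step 3: position.* Put $G_N=\bar a\,j\,e^{2N\zeta}a$. By (3), on $T$ we have

$$\partial_xY_N=\bar\varphi_Nj\varphi_N=\partial_xX+2NG_N+O(\sqrt N e^{Nx})+o(1),$$

while $\partial_xG_N=2NG_N+O(e^{2Nx})$. The integrals of the error terms over $-\tau/2\le x\le0$ tend to $0$. Integrating from $x=-\tau/2$ gives

$$Y_N=X+G_N+o(1)\qquad\text{uniformly on }T.$$

Since $j\mathbb C\perp i$, the vector $G_N$ is perpendicular to $\bar aia$. Its length is $e^{2Nx}|\bar aia|$. This proves assertion 2.

*Step 4: length.* Fix $0<\eta<\tau/2$, and let $m_\eta$ be the minimum of $|a|^2$ on $\{-\eta\le x\le0\}$. There the line element of $Y_N$ is $|\varphi_N|^2|d\zeta|$, and (3) gives

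$$|\varphi_N|^2\ge2Nm_\eta e^{2Nx}-O(\sqrt Ne^{Nx}).$$

Integrating in $x$, every path that crosses from $x=-\eta$ to $x=0$ has length at least $m_\eta-o(1)$, uniformly in the path.

A path from $p_0$ to $\partial R$ must make such a crossing. Before that it must reach $\{x=-\eta\}$, travelling through a compact set on which $\lambda_N\to1$. Therefore

$$\liminf_{N\to\infty}\operatorname{rad}Y_N\ge\operatorname{dist}_X(p_0,\{x=-\eta\})+m_\eta .$$

As $\eta\to0$, the right side tends to $\operatorname{rad}X+\min_{\partial R}|\bar aia|$. This proves assertion 3. ∎

The next lemma applies Lemma 2 many times with small discs. The one after it applies Lemma 2 once, with discs that reach outside a convex domain.

**Lemma 3 (lengthening).** *Let $X$ have round boundary, let $W$ be a collar, and let $\varepsilon,L>0$. There is a minimal immersion $Y$ of $R$, conformal to $X$ and with $\operatorname{rad}Y>L$, that is $\varepsilon$-close to $X$ both in $C^0(R)$ and in $C^1(R\setminus W)$.*

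*Proof.* Take an integer $m>8L^2/\varepsilon^2$ and put $\delta=2L/m$. Starting from $X_0=X$, apply Lemma 2 $m$ times with $|V|=\delta$, obtaining $X_1,\dots,X_m$. Write $Q_l=X_l-X$.

At the first step take $V$ constant. Afterwards take $V=\delta Q_l/|Q_l|$, on a collar inside $W$ where $Q_l\ne0$. In either case $|Q_l+\xi|^2=|Q_l|^2+|\xi|^2$ whenever $\xi\perp V$. With small enough errors, Lemma 2 therefore gives $Q_{l+1}\ne0$ on $\partial R$, so the process can continue. It also gives

$$\max_R|Q_{l+1}|^2\le\max_R|Q_l|^2+2\delta^2,\qquad\operatorname{rad}X_{l+1}>\operatorname{rad}X_l+\delta/2 .$$

Thus $|Q_m|^2\le8L^2/m<\varepsilon^2$ and $\operatorname{rad}X_m>L$. If each error is also below $\varepsilon/m$, then $Y=X_m$ satisfies the $C^1$ estimate. ∎

**Lemma 4 (push and cut).** *Let $X,W,V$ be as in Lemma 2, with $X(R)$ inside a convex domain $\Omega$. Suppose that $\partial\Omega$ is smooth near the discs $\Delta(p)$ and that their rims miss $\overline\Omega$. For every $\varepsilon>0$ there is a minimal immersion $Y$ of $R$ such that:*

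1. *$Y(\operatorname{int}R)\subset\Omega$, $Y(\partial R)\subset\partial\Omega$, and $Y$ is transverse to $\partial\Omega$;*
2. *on $R\setminus W$, $Y$ is conformal to $X$ and $\varepsilon$-close to it in $C^1$;*
3. *$Y$ maps each component $W'$ of $W$ into the $\varepsilon$-neighbourhood of $\bigcup_{p\in W'}\Delta(p)$;*
4. *$\operatorname{rad}Y>\operatorname{rad}X-\varepsilon$.*

*Proof.* Shrinking $W$ only strengthens the conclusion, so assume $\operatorname{dist}_X(p_0,W)>\operatorname{rad}X-\varepsilon$. Lemma 2, with a small error, gives $Y$ with $\operatorname{dist}_Y(p_0,W)>\operatorname{rad}X-\varepsilon$ that maps $\overline{R\setminus W}$ into $\Omega$ and $\partial R$ outside $\overline\Omega$. By Sard's theorem, a small translation makes $Y$ transverse to $\partial\Omega$.

Let $R'$ be the component of $R\cap Y^{-1}(\overline\Omega)$ containing $R\setminus W$. Its boundary curves lie in the interior of $W$. None of them bounds a disc in $W$. Otherwise the maximum principle would put the image of that disc in $\overline\Omega$, and the disc would be all of $R'$.

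So each boundary curve of $R'$ is parallel to one of $R$ and separates $R$. Each annulus of $W$ contains at least one such curve, because $R'$ misses $\partial R$. It contains at most one, because $R'$ is connected. Thus $R'$ is a trimming of $R$. Restrict $Y$ to $R'$ and reparametrize it by $R$, keeping $R\setminus W$ fixed. ∎

## 4. Adding topology

**Simple exhaustions exist.** Given a piece $P$, add to it the compact components of $M\setminus\operatorname{int}P$. Whenever a remaining component has two boundary curves, add a band in it joining them. This reduces the number of boundary curves, so after finitely many steps each complementary component is noncompact and has one boundary curve.

Exhaust $M$ by such pieces, starting with a disc. Each component of the region between consecutive pieces has exactly one inner boundary curve and at least one outer one. By the classification of compact surfaces, it is an annulus with finitely many holes, handles and cross-caps. Inserting these one at a time gives a simple exhaustion. (As in [FMM], steps that add only annuli may be omitted while any topology remains to be added.)

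**The core of $M_{n+1}$.** Fix a simple exhaustion. Each boundary curve $C$ of $M_n$ bounds its own component $M^C$ of $M\setminus\operatorname{int}M_n$. Put $E_C=M^C\cap M_{n+1}$.

The piece $M_{n+1}$ is a regular neighbourhood of a compact connected set $K$. This set consists of $M_n$ and, if some $E_C$ is not an annulus, the following subset of that $E_C$:

- for a cross-cap, one arc with both ends on $C$;
- for a handle, two disjoint arcs with ends on $C$;
- for a pair of pants, a compact annulus $A$ parallel to one of the two new boundary curves, and an arc $\gamma$ from $C$ to $A$.

The arcs are smooth and meet $C$ and $\partial A$ transversally. Let $A_0$ be the boundary curve of $A$ met by $\gamma$, and let $A_1$ be the other.

Each component $Z$ of $M_{n+1}\setminus K$ is a half-open annulus containing one boundary curve of $M_{n+1}$. Put $bZ=\overline Z\cap K$. For a pair of pants, these sets are $C\cup\gamma\cup A_0$ and $A_1$. In all other cases, $bZ$ is a boundary curve of $M_n$ together with any arcs attached to it.

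**Lemma 5 (growth).** *Let $F:K\to\mathbb R^3$ be continuous, and a minimal immersion on $M_n$ and on $A$ if present. Let $\varepsilon,L>0$. There is a minimal immersion $Y$ of $M_{n+1}$, with round boundary and $\operatorname{rad}Y>L$, such that:*

1. *on $M_n$, $Y$ is conformal to $F$ and $\varepsilon$-close to it in $C^1$;*
2. *$|Y-F|<\varepsilon$ on $K$, and each $Y(Z)$ lies in the $\varepsilon$-neighbourhood of $F(bZ)$.*

*Proof.* We first make $F$ a smooth immersion near $K$. Let $F_0$ be the given minimal immersion near $M_n\cup A$. Near each arc choose coordinates $(s,r)$ in which the arc lies in $\{r=0\}$. Approximate $F$ uniformly on the arc by an immersed curve $\sigma(s)$ that equals $F_0(s,0)$ near the ends.

Choose a vector field $\nu(s)$, linearly independent of $\sigma'(s)$, that equals $\partial_rF_0(s,0)$ near the ends. This is possible because the complement of a line in $\mathbb R^3$ is connected. Near the ends, the ribbon $\sigma(s)+r\nu(s)$ agrees with $F_0$ to first order along the arc. Patching the two with a cut-off function gives a smooth immersion, again called $F$, of an open regular neighbourhood $S\subset M_{n+1}$ of $K$.

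Since $F$ is minimal on $\operatorname{int}K$, the constant $1$ is regular there. Fact 1 and Lemma 1, with a spine in $K$, give regular functions $\lambda_N$ on $S$ such that $\lambda_N\to1$ uniformly on $K$ and $\omega_{\lambda_N}$ is exact. Normalize the primitives to agree with $F$ at $p_0$. Integration along paths in $K$ shows that they converge to $F$ uniformly on $K$ and in $C^1(M_n)$.

For large $N$, the primitive is a minimal immersion near $K$. Restrict it to a thin regular neighbourhood of $K$ with round boundary. Reparametrize this neighbourhood by $M_{n+1}$, keeping $K$ fixed. Finally apply Lemma 3 with a collar disjoint from $K$. ∎

## 5. Proof of the theorem

Put $M_0=D_0=\emptyset$. Say that $X:M_n\to\mathbb R^3$ *fits* $D_n$ if $X$ is transverse to $\partial D_n$, the set $X^{-1}(\overline D_n)$ is a trimming of $M_n$, and $X(M_{n-1})\subset D_n$. We construct minimal immersions $X_n$ of $M_n$ such that:

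- **(i)** $\operatorname{rad}X_n>n-1$ and $X_n$ fits $D_n$;
- **(ii)** $X_n(M_n\setminus\operatorname{int}M_{n-1})$ misses $\overline D_{n-1}$;
- **(iii)** on $M_{n-1}$, $X_n$ is conformal to $X_{n-1}$ and as $C^1$-close to it as we please.

In both cases, the step from $X_n$ to $X_{n+1}$ is Lemma 5 with $L=n+1$, followed by Lemma 4.

### Case (a): $D$ is convex

Let $(D_n)$ be an exhaustion by smooth bounded convex domains. (To obtain one, exhaust $D$ by polytopes, and replace each polytope $\{\max_l\ell_l\le0\}$, with $\ell_l$ affine, by $\{\sum_le^{m\ell_l}<1\}$ for large $m$.) We also maintain $X_n(M_n)\subset D_{n+1}$. For $X_1$ take a flat disc slightly larger than a plane section of $D_1$, with $X_1(p_0)\in D_1$.

Given $X_n$, the open set $G=D_{n+1}\setminus\overline D_n$ contains $X_n(\partial M_n)$. Extend $X_n$ to $K$, sending the added parts into $G$; for $A$, use a small flat annulus near $X_n(C)$. Lemma 5 gives $Y:M_{n+1}\to D_{n+1}$ that maps $M_{n+1}\setminus\operatorname{int}M_n$ into $G$.

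On a collar disjoint from $K$, let $V(p)$ have length $2\operatorname{diam}D_{n+1}$ and point from the nearest point of $\overline D_n$ towards $Y(p)$. By convexity the discs $\Delta(p)$ miss $\overline D_n$. Their rims miss $\overline D_{n+1}$. Apply Lemma 4 with $\Omega=D_{n+1}$.

The resulting immersion crosses $\partial D_{n+1}$ transversally along its boundary. Prolong it by a thin collar mapped into $D_{n+2}\setminus\overline D_{n+1}$, and reparametrize by $M_{n+1}$, keeping $M_n$ fixed. This is $X_{n+1}$. It satisfies (i)–(iii) if the errors are small.

### Case (b): $D$ is smooth and bounded

A set $U$ as in the theorem always exists, for example near a point of $\partial D$ farthest from the origin. Choose Euclidean coordinates and a small open ball $B$, centred at a point of $U$, such that $\overline B\cap\partial D\subset U$ and

$$\Omega:=D\cap B=\{q\in B:h(q)>0\},\qquad h(q)=g(q_1,q_2)-q_3,$$

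where $g$ has negative definite Hessian on the projection of $\overline B$. Then $\Omega$ is convex. By Taylor's formula there is $c>0$ such that

$$h(q+\xi)\le h(q)-c|\xi|^2\qquad\text{if }q,\ q+\xi\in B\text{ and }\xi\perp\nabla h(q).\tag{4}$$

We also maintain the following condition.

- **(iv)** $X_n(\operatorname{int}M_n)\subset\Omega$, $X_n(\partial M_n)\subset\partial D\cap B$, $X_n$ is transverse to $\partial D$, and distinct boundary curves have disjoint images.

For $X_1$ take a small plane section of $\overline\Omega$ near the centre of $B$. Once $X_n$ satisfies (iv), set

$$D_n=\{q\in D:\operatorname{dist}(q,\partial D)>s_n\}.$$

Here $s_0=1$, and $0<s_n<s_{n-1}/2$ is so small that $D_n$ is a smooth domain and $X_n$ fits it.

For the boundary curves $C$ of $M_n$, choose open sets $U_C\supset X_n(C)$ whose closures are pairwise disjoint and lie in $B\setminus\overline D_n$. At the next stage we require

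- **(v)** $X_{n+1}(E_C)\subset U_C$ for every boundary curve $C$ of $M_n$.

This implies (ii) for $X_{n+1}$. It also allows us to choose $U_{C'}\subset U_C$ for every boundary curve $C'$ of $M_{n+1}$ in $E_C$, and we do so.

*Extending to $K$.* We extend $X_n$ to a map $F:K\to\overline D\cap B$ as in Lemma 5, such that $F(K\cap E_C)\subset U_C$ for every $C$, and the compact sets $F(bZ)$ are pairwise disjoint subsets of $\partial D$. For a handle or a cross-cap, simply map the arcs into $X_n(C)$.

For a pair of pants, let $q\in X_n(C)$ be the image of the initial point of $\gamma$. The set $X_n(\partial M_n)$ has measure zero in $\partial D$. So the component of $U_C\cap\partial D$ containing $q$ has a point $q'\notin X_n(\partial M_n)$. Move the tangent plane at $q'$ slightly inwards. It then cuts $\overline\Omega$ in a tiny disc near $q'$, transversally to $\partial D$.

Take a catenoid whose waist circle lies in this plane and is centred inside the disc, and shrink it about its centre. Away from the centre it converges smoothly to the plane counted twice. So it eventually meets $\overline\Omega$ in an embedded annulus in $U_C$, bounded by two disjoint curves in $\partial D\setminus X_n(\partial M_n)$ near $q'$.

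Join $q$ to the union of these two curves by a path in $U_C\cap\partial D$, stopping at the first contact. Let $F$ map $\gamma$ to this path and $A$ diffeomorphically onto the annulus, with $A_0$ going to the curve that the path touches. Then $F(A_1)$ is disjoint from $F(C\cup\gamma\cup A_0)$, as required.

*Constructing $X_{n+1}$.* For small $t>0$, apply Lemma 5 to $F-(0,0,t)$ with an error much smaller than $t$. We get $Y:M_{n+1}\to\Omega$ such that $h\circ Y<2t$ on each $Z$, and $Y(Z)$ is within $2t$ of $F(bZ)$.

On a collar disjoint from $K$, take $V(p)$ in the direction of $\nabla h(Y(p))$, with length $\sqrt{3t/c}$. For small $t$ the discs $\Delta(p)$ lie in $B$. By (4), $h<0$ on their rims. Lemma 4, with error less than $t$, gives $X_{n+1}$.

As $t\to0$, we have $X_{n+1}\to F$ uniformly on $K$ and in $C^1(M_n)$. Moreover, each $X_{n+1}(Z)$ lies within $O(\sqrt t)$ of $F(bZ)$. Since the sets $F(bZ)$ are disjoint, conditions (iii)–(v) hold for small $t$, and $\operatorname{rad}X_{n+1}>n$. This completes the induction.

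### The limit

Being an immersion and satisfying (i), (ii) and, in case (b), (v) are stable under $C^1$-small smooth perturbations. Say that they survive perturbations of $X_n$ of size at most $\delta_n>0$ in $C^1(M_n)$. In (iii), require

$$\|X_{n+1}-X_n\|_{C^1(M_n)}<2^{-n}\min(1,\delta_1,\dots,\delta_n).$$

Then $X_n$ converges in $C^1$ on compact sets to a map $f:M\to\mathbb R^3$. On $\operatorname{int}M_n$, all $X_m$ with $m\ge n$ are conformal and harmonic for one conformal structure, and hence so is $f$. In particular $f$ is smooth, and $f|_{M_n}$ has the stable properties of $X_n$. Thus $f$ is a minimal immersion. It is complete by (i).

By (ii), $f^{-1}(\overline D_n)\subset M_n$. By (i), this preimage is a trimming $M_n'$ of $M_n$ that contains $M_{n-1}$ in its interior. Hence $f(M)\subset D$, and $f:M\to D$ is proper.

In case (b), condition (v) and the nesting of the sets $U_C$ give $f(M^C)\subset U_C$. An end of $M$ is given by a decreasing sequence $M^{C_1}\supset M^{C_2}\supset\cdots$ with $C_n\subset\partial M_n$. Its limit set is

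$$\bigcap_n\overline{f(M^{C_n})}\ \subset\ \bigcap_n\overline U_{C_n}.$$

This is a decreasing intersection of nonempty compact connected sets, so it is nonempty, compact and connected. By properness it lies in $\partial D\cap B\subset U$. Two distinct ends have different curves $C_n$ for some $n$. The corresponding sets $\overline U_{C_n}$ are disjoint, so the limit sets are disjoint.

Finally, the collars $M_n\setminus\operatorname{int}M_n'$ are pairwise disjoint and locally finite. Hence one diffeomorphism of $M$ carries every $M_n$ onto $M_n'$. Composing $f$ with it gives $f^{-1}(\overline D_n)=M_n$ for all $n$ and preserves the other conclusions. ∎
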